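# Almost linear kernels for first-order covering and packing on monadically dependent graph classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a kernelization meta-theorem parameterized by the solution size $k$. On every monadically dependent graph class, every first-order definable hitting set problem of bounded semi-ladder index reduces in polynomial time to a subinstance with $O(k^{1+\varepsilon})$ vertices and bits. The same holds for every first-order definable vertex-disjoint packing problem. The theorem is new already for nowhere dense classes. It also covers dense classes, such as map graphs and classes of bounded twin-width, and needs no decomposition as input. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, it fails on every other hereditary class, and the index hypothesis cannot be dropped even on classes of bounded expansion.

## 1. Introduction

### Previous work

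Meta-theorems giving linear kernels in the solution size are known for bounded genus [3], excluded minors [20] and excluded topological minors [24]. For bounded expansion and nowhere dense classes, the known meta-theorem uses a structural parameter instead [21].

With the solution size as parameter, these classes have been treated problem by problem. There are linear or almost linear kernels for distance-$r$ domination [11, 17], distance-$r$ independence [27], and variants [18].

Ahn, Kim and Kwon [1] asked which other problems have such kernels. They studied $(p,r,\mathcal H)$-Covering: find $k$ vertices whose radius-$r$ balls meet every induced copy in $G^p$ of a graph from the finite family $\mathcal H$. They obtained almost linear kernels on nowhere dense classes when $p\le 2r+1$ and the graphs in $\mathcal H$ are connected, together with a packing analogue. They also asked for linear kernels on map graphs given without a map.

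Among dense classes, Dominating Set and Independent Set have polynomial kernels on semi-ladder-free monadically dependent classes [13]. Dominating Set has no polynomial kernel at twin-width 4 unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$ [7]. General $d$-Hitting Set has a kernel with a near-linear number of elements [29], but under the same assumption it has none with $O(k^{d-\varepsilon})$ bits [10].

Monadic dependence was recently shown to be the exact limit of tractable first-order model checking on hereditary classes [15, 16]. We show that it is also the exact limit of an almost linear kernelization meta-theorem.

### Results

Graphs may carry a fixed finite set of colours (unary predicates). A class is *monadically dependent* if every first-order formula $\chi(\bar x;\bar y)$, possibly using additional colours, has bounded VC-dimension over all colourings of its graphs. Equivalently, the class does not transduce all graphs [2]. This property is preserved by taking induced subgraphs, by colouring, and by defining a new edge relation with a fixed formula.

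Fix formulas $\theta(\bar x)$ and $\varphi(\bar x,y)$ with $|\bar x|=d\ge1$. In a graph $G$ they define the family
$$\mathcal F=(S_{\bar b}:G\models\theta(\bar b)),\qquad S_{\bar b}=\{y:G\models\varphi(\bar b,y)\}.$$
We call $\bar b$ the *label* of $S_{\bar b}$. Let $\mathcal F[Z]$ be the subfamily whose labels have all their entries in $Z$.

The *(semi-ladder) index* of a family [19] is the largest $m$ for which there are members $S_1,\dots,S_m$ and points $y_1,\dots,y_m$ in the union of the family such that
$$y_i\notin S_i,\qquad y_i\in S_j\quad(j<i).$$
Sets of size at most $d$ give index at most $d+1$. A graph class is *semi-ladder-free* if its families of closed neighbourhoods have bounded index. Nowhere dense classes, their fixed powers, and map graphs are semi-ladder-free and monadically dependent [19, 25].

In the following results, $\mathcal C$ is monadically dependent, $\varepsilon>0$ is fixed, and the input is just $G\in\mathcal C$ and $k\ge1$. All algorithms are deterministic and run in polynomial time.

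**Theorem 1 (covering).** Suppose $\mathcal F$ has bounded index on $\mathcal C$. One can compute $Z\subseteq Y\subseteq V(G)$ with $|Y|=O(k^{1+\varepsilon})$ such that the following are equivalent:

1. $\mathcal F$ has a hitting set of size at most $k$;
2. $\mathcal F[Z]$ has such a hitting set;
3. $\mathcal F[Z]$ has such a hitting set contained in $Y$.

**Theorem 2 (packing).**

(a) For any $\theta$, one can compute a set $Z$ of size $O(k^{1+\varepsilon})$ such that, if $G$ has $k$ pairwise disjoint tuples satisfying $\theta$, then it has $k$ such tuples inside $Z$.

(b) If $\mathcal C$ is semi-ladder-free, one can either decide Independent Set or output an equivalent induced subgraph with $O(k^{1+\varepsilon})$ vertices.

In both theorems, the reduced instance has an encoding of $O(k^{1+\varepsilon})$ bits that can be computed and decoded in polynomial time.

**Corollary 3.** Let $p,r$ be arbitrary and let $\mathcal H$ be any finite family of graphs.

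(a) On monadically dependent classes, $\mathcal H$-free vertex deletion and vertex-disjoint $\mathcal H$-packing, induced or not, have induced-subgraph kernels with $O(k^{1+\varepsilon})$ vertices.

(b) If the class is also semi-ladder-free, then $(p,r,\mathcal H)$-Covering, Distance-$r$ Dominating Set and Distance-$r$ Independent Set compress to $O(k^{1+\varepsilon})$ bits.

(c) On nowhere dense classes, Annotated $(p,r,\mathcal H)$-Covering, in which only copies inside a given vertex set must be covered, has an induced-subgraph kernel with $O(k^{1+\varepsilon})$ vertices.

Part (c) removes both restrictions from the annotated covering theorem of [1]. Part (b) applies to map graphs and graph powers without a map or a root.

**Theorem 4 (limits).** Assume $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$.

(a) On every hereditary class that is not monadically dependent, some definable hitting problem with sets of size two has no compression to $O(k^{2-\varepsilon})$ bits.

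(b) On some coloured class of bounded expansion, some definable hitting problem with $d=1$ has no polynomial compression.

(c) On some coloured class of bounded expansion, for some $\theta(x_1,x_2)$, finding $k$ pairs that satisfy $\theta$ and are at mutual distance greater than 1 has no compression to $O(k^{2-\varepsilon})$ bits.

Part (c) shows that the natural common generalization of the two parts of Theorem 2 is false. We do not obtain strictly linear kernels. Nor do we subsume the packing theorem of [1] for patterns with several vertices and $r\ge1$.

### The idea

Call a vertex of a solution a *duplicate* if an earlier vertex of that solution hits the same retained constraints. We first retain a few constraints so that every solution to them can be repaired into a full solution, at a cost that is a small fraction of its number of duplicates. We then do this at constantly many scales. At one of the scales, deleting duplicates pays for the entire repair, so the reduction is exact.

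## 2. Two elementary tools

Write $V=V(G)$ and $n=|V|$. The *core* of a nonempty family is the intersection of its members. Passing to a subfamily, or intersecting all members with one set, does not increase the index.

The first lemma is a sunflower-type reduction; compare [22].

**Lemma 5.** Given a family of index at most $\ell$, one can compute a subfamily with at most $(k+1)^{\ell+1}$ members that has the same hitting sets of size at most $k$.

*Proof.* Suppose the family is larger, and let $\mathcal A$ initially be all of it. While some point lies in at least $|\mathcal A|/(k+1)$ members of $\mathcal A$, but not in all, restrict $\mathcal A$ to the members containing that point. The chosen points, with one discarded member from each step, form a semi-ladder in reverse order. So there are at most $\ell$ steps, and at the end $|\mathcal A|>k+1$.

Any $k$ points outside the core of $\mathcal A$ hit fewer than $k|\mathcal A|/(k+1)<|\mathcal A|-1$ members. Hence any one member of $\mathcal A$ can be deleted from the family. Repeat. ∎

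The second is the reweighting method of Clarkson and of Brönnimann and Goodrich [8].

**Lemma 6.** Given $n^{O(1)}$ subsets of $V$ and a positive integer $t\le n^{O(1)}$, one can compute either

- a hitting set of size $O(t\log n)$; or
- a list of $m=O(t\log n)$ members, with repetition, such that every point lies in fewer than $m/t$ of them.

In the second case, no $t$ points hit the whole list.

*Proof.* Give every point weight 1 and put $m=\lceil6t\ln n\rceil$. For $m$ rounds, choose a member carrying at most a $1/(2t)$ fraction of the total weight, and double the weights of its points.

If no such member exists, then every subfamily has a point lying in at least a $1/(2t)$ fraction of its members. The greedy algorithm then gives the first outcome. Otherwise, a point in $j$ chosen members satisfies
$$2^j\le ne^{m/(2t)}\le e^{2m/(3t)}<2^{m/t}.\qquad∎$$

## 3. An atlas of simple cuts

A matrix is *$c$-simple* if it has at most $c$ distinct rows and at most $c$ distinct columns. For matrices defined by a fixed formula, the Sauer–Shelah lemma bounds each of these two numbers polynomially in the other.

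For $A\subseteq V$, let $\mathcal P_A$ be the partition in which the vertices of $A$ are singletons and the other vertices are grouped by their neighbourhoods in $A$. An *$A$-flip* complements adjacency between selected pairs of parts, possibly equal.

We use two known facts about monadically dependent classes.

**Fact A** (flip-separability with definable flips [6]). For every $r$ there is $k_0$ with the following property. For all $G\in\mathcal C$ and $U\subseteq V$ with $|U|\ge4$, there is an $A$-flip with $|A|\le k_0$ in which every radius-$r$ ball contains at most $|U|/4$ vertices of $U$.

**Fact B** (almost linear neighbourhood complexity [12] with Welzl's theorem [30]). For every $\gamma>0$, one can compute a vertex order in which every closed neighbourhood is a union of $O(n^\gamma)$ intervals.

We need a definable substitute for the flip metric used in [6]. Define a graph $H_A$ on $V$ as follows. Join $u$ and $w$ if there are $u'$ in the $\mathcal P_A$-part of $u$ and $w'$ in the part of $w$ such that the four vertices are distinct and
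$$E(u,w)\ne E(u,w')=E(u',w')=E(u',w).$$
Here $E$ is the adjacency indicator of $G$. A single formula defines $H_A$ from the colour $A$. Thus, for fixed $r$, the $r$-th powers of all graphs $H_A$ form a monadically dependent class.

**Lemma 7.**

1. The vertices of $A$ are isolated in $H_A$. If $A\subseteq A'$, then $H_{A'}\subseteq H_A$.
2. The ends of an edge of $H_A$ are at distance at most 3 in every $A$-flip.
3. If $U,W$ are disjoint and no edge of $H_A$ joins them, their adjacency matrix in $G$ is $(|A|+2)^{O(1)}$-simple.

*Proof.* Part 1 is immediate. In part 2, the four pairs are flipped together, so every flip contains either the edge $uw$ or the path $u,w',u',w$.

For part 3, divide the matrix into blocks according to $\mathcal P_A$. No block contains a $2\times2$ submatrix with an odd number of ones, because its exceptional entry would be an edge of $H_A$. So within a block, any two columns are equal or complementary. A column is therefore determined by its part and its entries in one chosen row from each part meeting $U$. There are $(|A|+2)^{O(1)}$ parts, and Sauer–Shelah finishes the proof. ∎

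**Lemma 8.** Fix $r$. Given $m\ge2$ and $U\subseteq V$ with $|U|>4m$, one can compute a set $A$ of size $m^{O(1)}$ such that every radius-$r$ ball of $H_A$ contains at most $|U|/m$ vertices of $U$.

*Proof.* Start with $A=\emptyset$ and $a=|U|$. Suppose every ball contains at most $a$ vertices of $U$, where $a>|U|/m>4$. We show how to halve $a$.

Among the intersections of balls with $U$, choose a maximal collection $B_1,\dots,B_N$ whose pairwise symmetric differences exceed $a/4$. The balls have bounded VC-dimension, so $N=m^{O(1)}$ by the packing lemma [23].

For each $j$, find by exhaustive search a bounded set $A_j$ such that every radius-$r$ ball of $H_{A_j}$ contains at most $a/4$ vertices of $B_j$. If $|B_j|\ge4$, such a set exists by Fact A for radius $3r$ and Lemma 7(2). Otherwise take $A_j=B_j$.

Add all the $A_j$ to $A$. Each old ball had at most $a/4$ vertices of $U$ outside some $B_j$. By Lemma 7(1), the new ball with the same centre contains at most $a/2$ vertices of $U$. So $O(\log m)$ rounds suffice. ∎

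A function $f:V\to\mathbb N\cup\{\infty\}$ is *$c$-tame* if, for every $i\ge0$, the adjacency matrix between $\{f\le i\}$ and $\{f>i+1\}$ is $c$-simple. If $f$ is $c$-tame, so is $\max(f-j,0)$.

An *$(s,\rho,c)$-atlas* is a list of *charts* $p=(F,f)$, each a pair of $c$-tame functions. Put
$$K_p=\{F=0\},\qquad U_p=K_p\cap\{f=0\},\qquad W_p=K_p\cap\{f>\rho\}.$$
We require:

- **(A1)** Every vertex $v$ has $F(v)\le\rho$ for at most $c$ charts.
- **(A2)** Every set $B$ with $2\le|B|\le s$ is *split* by some chart: $B\subseteq U_p\cup W_p$, and $B$ meets both sets.

**Lemma 9.** Fix $s,\rho$ and $\eta>0$. For all sufficiently large $G\in\mathcal C$, one can compute an $(s,\rho,n^\eta)$-atlas.

*Proof.* Put $r=(s+1)\rho$ and $m=\lceil n^\gamma\rceil$, where $\gamma>0$ is small. We build a rooted tree of sets $V_t$ with root $V$. Each internal node $t$ also receives a graph $H_t$.

- If $|V_t|\le4m$, let $H_t=H_{V_t}$. The children of $t$ are the singletons of $V_t$, and they are leaves.
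- Otherwise obtain $H_t$ from Lemma 8 with $U=V_t$. Order $V$ by Fact B so that every radius-$r$ ball of $H_t$ is a union of $O(n^{\gamma^2})$ intervals. Cut $V_t$ into $m$ consecutive parts of nearly equal size. These are the children of $t$; recurse on them.

The depth is at most $3/\gamma$ for large $n$. Every radius-$r$ ball of $H_t$ meets $O(n^{\gamma^2})$ children. Indeed, in the first case it meets at most one. In the second, each of its intervals contains at most $|V_t|/m$ vertices of $V_t$, and so meets at most three.

Let $F_t(v)$ be the maximum of $\operatorname{dist}_{H_u}(v,V_{u'})$ over all parent–child pairs $u,u'$ on the path from the root to $t$. At the root put $F_t=0$. The preceding bounds show that each $v$ has $F_t(v)\le r$ for $O(n^{3\gamma})$ nodes $t$.

Consider the matrix between $\{F_t\le i\}$ and $\{F_t>i+1\}$. Group its columns by a pair $u,u'$ for which their distance exceeds $i+1$. No edge of $H_u$ joins such a group to the rows. By Lemma 7(3) and Sauer–Shelah, $F_t$ is $n^{O(\gamma)}$-tame.

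For every parent–child pair $t,t'$ and every $0\le j<s$, take the chart
$$\bigl(\max(F_t-s\rho,0),\ \max(F_{t'}-j\rho,0)\bigr).$$
Each node has at most $4m$ children. So tameness and (A1) hold with $c=n^\eta$ when $\gamma$ is small enough.

For (A2), fix $v\in B$ and follow the path to the leaf $\{v\}$. All functions on this path vanish at $v$, and the last is infinite elsewhere. Let $t'$ be the first node whose function exceeds $s\rho$ somewhere on $B$, and let $t$ be its parent. One of the $s$ intervals $(j\rho,(j+1)\rho]$ contains no value of $F_{t'}$ on $B$. The corresponding chart splits $B$. ∎

Tameness extends from edges to formulas. This is a quantitative Feferman–Vaught argument; compare [28].

**Lemma 10.** For every formula $\chi(\bar x;\bar y)$ there are constants $g,e$ with the following property. Take any colouring of $G\in\mathcal C$, any $c$-tame $f$ with $c\ge2$, and any $i\ge0$. The matrix of $\chi$ whose rows are tuples from $\{f\le i\}$ and whose columns are tuples from $\{f>i+g\}$ is $c^e$-simple.

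*Proof.* Induct on the formula, treating all partitions of its variables at once. Atomic formulas and Boolean combinations are immediate.

For $\chi=\exists z\,\chi'$, let $g'$ work for $\chi'$ and put $g=2g'$. Add the colour $Q=\{f\le i+g'\}$, and write $\chi$ as
$$\exists z\,(Q(z)\wedge\chi')\ \vee\ \exists z\,(\neg Q(z)\wedge\chi').$$
The first formula has $c^{O(1)}$ distinct columns, by induction with $z$ on the row side. The second has $c^{O(1)}$ distinct rows, by induction with $z$ on the column side. Both have bounded VC-dimension by monadic dependence, so both matrices are $c^{O(1)}$-simple. ∎

## 4. Decomposing definable families

Through Section 6, assume that the family of all sets $\{y:\varphi(\bar b,y)\}$, for $\bar b\in V^d$, has index at most $\ell$, where $\ell\ge1$.

*Definable* will mean defined by a formula of bounded length in some colouring of $G$. Colours may name individual vertices. The recursions below have bounded depth and refer to the atlas only through boundedly many colours at each step. They therefore use a finite set of formulas that does not depend on the atlas.

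Choose $g\ge1$ so that Lemma 10 holds for all these formulas. Fix an atlas with
$$s=d\ell+1,\qquad \rho=(d+1)g,\qquad c=n^\eta.$$
We choose $\eta$ later and assume $n$ is large.

Write $a\lesssim b$ for $a\le c^{O(1)}b$. **The exponent does not depend on $\eta$ or $\varepsilon$.** In particular, $\log n\lesssim1$.

For a chart $p=(F,f)$, put $K_p^+=\{F\le g\}$ and $K_p^{++}=\{F\le\rho\}$.

An *expression* for a relation is a tree whose leaves are conditions $x_i=v$. Its internal nodes are unions of relations on the same variables, or products of two relations on disjoint nonempty sets of variables. These are the factorised representations of [26].

**Lemma 11.** For a definable relation of arity at most $s$, one can compute an expression that mentions only vertices occurring in the relation, each $\lesssim1$ times.

*Proof.* Induct on the arity. Tuples of the form $(v,\dots,v)$ can be listed individually. The set of entries of any other tuple is split by a chart.

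Fix a chart $p$ and a partition of the variables into nonempty sets $I,J$. By Lemma 10, the part of the relation in $U_p^I\times W_p^J$ is a union of $\lesssim1$ products of a row class and a column class. These classes are definable and have smaller arity. Apply induction to them and sum using (A1). ∎

Two vertices $y,y'$ have the same *$T$-type* if $\varphi(\bar b,y)\leftrightarrow\varphi(\bar b,y')$ for all $\bar b\in T^d$.

**Lemma 12.** The number of $T$-types is $\lesssim|T|+1$.

*Proof.* Apply Lemma 11 to $\bigwedge_{i=1}^{\ell}\varphi(\bar x_i,y)$. Call a set *basic* if it is the value of a product factor on the single variable $y$, and the other factor mentions a vertex of $T$. Each leaf lies below fewer than $s$ products, so there are $\lesssim|T|$ basic sets.

The vertices lying in no $S_{\bar b}$ with $\bar b\in T^d$ have a single type. For any other $y$, let $I_y$ be the intersection of all such sets containing $y$.

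At most $\ell$ of these sets suffice to form $I_y$. Indeed, in a minimal representation with at least two sets, each set omits a point lying in all the others, which gives a semi-ladder. Choose labels $\bar b_1,\dots,\bar b_\ell$ representing $I_y$, repeating labels if necessary.

Follow the derivation of $(\bar b_1,\dots,\bar b_\ell,y)$ in the expression until a product first isolates the variable $y$. This factor is a basic set $B$ containing $y$. Replacing $y$ by any element of $B$ gives another derivation, so $B\subseteq I_y$.

If $y$ and $y'$ receive the same $B$, then $y'\in I_y$ and $y\in I_{y'}$. Hence they have the same type. ∎

**Lemma 13.** Given $T$ and a chart $p$, one can compute $T^p$ with
$$|T^p|\le|T\cap K_p^{++}|+c^{O(1)}$$
such that vertices of $K_p^+$ with different $T$-types have different $T^p$-types.

*Proof.* Start with $T\cap K_p^{++}$. For each $1\le j\le d+1$ and each partition of $\bar x$ into near and far variables, consider the following matrix of $\varphi$. Its rows assign $y$ and the near variables in $\{F\le jg\}$. Its columns assign the far variables in $\{F>(j+1)g\}$. Add the entries of one representative of each distinct column. By Lemma 10, this adds $c^{O(1)}$ vertices.

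Suppose $\bar b\in T^d$ distinguishes two vertices of $K_p^+$. Some interval $(jg,(j+1)g]$ with $1\le j\le d+1$ contains no $F$-value of an entry of $\bar b$. The near entries lie in $T\cap K_p^{++}$. Replace the far entries by their representative. The resulting tuple lies in $T^p$ and still distinguishes the two vertices. ∎

We now consider definable families whose labels have any length $e\le d$, called the *arity*. A nonempty family of arity zero has one member, and that member belongs to $\mathcal G[Z]$ for every $Z$. For nonempty $\mathcal G$, put
$$\mu(\mathcal G)=2e+\operatorname{index}(\mathcal G)+\mathbf 1[\text{the core of }\mathcal G\text{ is nonempty}].$$

**Lemma 14 (splitting).** Let $\mathcal G$ be a nonempty definable family of positive arity with a hitting set $X$. One can compute pairs $(\mathcal A,\mathcal B)$ of nonempty definable families, each attached to a chart $p$, such that:

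1. $K_p$ meets $X$, and each chart has $\lesssim1$ pairs.
2. The labels of $\mathcal A$ and $\mathcal B$ occupy complementary coordinates. Any two labels $\bar a,\bar b$ combine to a label of $\mathcal G$, whose set is $A_{\bar a}\cup B_{\bar b}$.
3. Every label of $\mathcal G$ not contained in $X$ arises in this way from some pair.
4. The members of $\mathcal A$ agree outside $K_p^+$, and so do those of $\mathcal B$.
5. $\mu(\mathcal A),\mu(\mathcal B)<\mu(\mathcal G)$.

*Proof.* Write $S_{\bar u}$ for the members of $\mathcal G$. For a label $\bar u$ not contained in $X$, choose $x\in X\cap S_{\bar u}$. Some chart $p=(F,f)$ splits the set consisting of $x$ and the entries of $\bar u$. In particular, $K_p$ meets $X$.

Fix such a chart. By Lemma 10,

$(*)$ the sets $S_{\bar u}\setminus K_p^+$, for labels $\bar u$ in $K_p$, take $\lesssim1$ values.

*Case 1: the label meets both $U_p$ and $W_p$.* Let $I,J$ be the corresponding sets of coordinates. Put $V_1=\{f\le g\}$ and $V_2=\{f>g\}$.

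Classify $\bar a\in U_p^I$ by which $\bar b\in W_p^J$ complete it to a label, and by the resulting sets $S_{\bar a\bar b}\cap V_2$. Classify $\bar b\in W_p^J$ symmetrically, using $V_1$. Since $\rho\ge2g$, Lemma 10 gives $\lesssim1$ classes on each side.

A product $\alpha\times\beta$ of classes consists entirely of labels or contains none. In the first case, fix $\bar a_0\in\alpha$ and $\bar b_0\in\beta$. Throughout the product,
$$S_{\bar a\bar b}=A_{\bar a}\cup B_{\bar b},\qquad
A_{\bar a}=S_{\bar a\bar b_0}\cap V_1,\quad
B_{\bar b}=S_{\bar a_0\bar b}\cap V_2.$$
Refine $\alpha$ and $\beta$ by the parts of these sets outside $K_p^+$. By $(*)$, this gives $\lesssim1$ pairs of definable families. Each family has smaller arity and no larger index, so $\mu$ decreases.

*Case 2: the label lies on one side and $x$ on the other.* Suppose the label lies in $U_p$; the other case is symmetric. Group the labels in $U_p$ by $S_{\bar u}\cap W_p$ and $S_{\bar u}\setminus K_p^+$. There are $\lesssim1$ groups.

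For each group with nonempty core $C$, take the arity-zero family $\mathcal A=\{C\}$ and the family $\mathcal B=(S_{\bar u}\setminus C)$ over that group. The group of our label qualifies, because $x$ lies in its core.

We have $\mu(\mathcal A)=1<\mu(\mathcal G)$, and $\mathcal B$ has empty core. If $\mathcal G$ has nonempty core, this already gives $\mu(\mathcal B)<\mu(\mathcal G)$. Otherwise, any semi-ladder of $\mathcal B$ gives a longer one in $\mathcal G$: append a point of $C$ and a member of $\mathcal G$ omitting it. So the index decreases. ∎

## 5. Repairing solutions

**Lemma 15 (repair).** Fix $h$. Let $\mathcal G$ be a nonempty definable family with $\mu(\mathcal G)\le h$ and a hitting set $X$. Let $T_1,\dots,T_h\subseteq V$, and let $C_1,\dots,C_h$ be polynomially bounded positive integers. Put
$$\lambda_0=|X|,\qquad\lambda_j=C_j\lambda_{j-1}+|T_j|.$$
One can compute $Z$ with $|Z|\lesssim\lambda_h$ and the following property.

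Let $D\subseteq V$. For each $j$, let $D_j\subseteq D$ consist of vertices with pairwise different $T_j$-types. Then there is a set $R$ with
$$|R|\lesssim\sum_{j=1}^h\frac{|D\setminus D_j|}{C_j}$$
such that, whenever $D'\subseteq D$ hits $\mathcal G[Z]$, the set $D'\cup R$ hits $\mathcal G$.

*Proof.* Induct on $h$. For arity zero, take $Z=R=\emptyset$; this covers $h\le1$. Otherwise apply Lemma 14.

**Construction.** For a pair $\pi$ with chart $p$, let $\tau_p$ be the number of $T_1$-types in $K_p^+$. Put
$$w_\pi=|X\cap K_p^+|\ge1,\qquad t_\pi=\tau_p+C_1w_\pi.$$
Lemmas 12 and 13 give $\tau_p\lesssim|T_1^p|+1$. Together with (A1), this yields
$$\sum_\pi w_\pi\lesssim|X|,\qquad
\sum_\pi|T_j^p|\lesssim|T_j|+|X|,\qquad
\sum_\pi t_\pi\lesssim\lambda_1.\tag{1}$$

Apply Lemma 6 with $t=t_\pi$ to each of the two families of $\pi$.

- If it returns a hitting set, call the family *cheap*. Recurse on the family with that hitting set, the sets $T_2^p,\dots,T_h^p$, and the numbers $C_2,\dots,C_h$.
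- Otherwise call the family *expensive*, and record the entries of the labels in the returned list.

Let $Z$ consist of $X$, all recorded vertices, and all recursive outputs.

By (1), the recorded vertices and the new hitting sets have total size $\lesssim\lambda_1$. The recurrence defining $\lambda_j$ is linear, and $|X|\le\lambda_j$. Summing it over the recursive calls and using (1) gives $|Z|\lesssim\lambda_h$.

**The repair set.** For each pair $\pi$ there is $X_\pi\subseteq X$, of size at most $w_\pi$, that hits all unions $A_{\bar a}\cup B_{\bar b}$. Indeed, these unions agree outside $K_p^+$. So either one point of $X\setminus K_p^+$ hits them all, or $X\cap K_p^+$ does.

Call $\pi$ *overloaded* if $|D\cap K_p^+|>t_\pi$. Since $|D_1\cap K_p^+|\le\tau_p$, an overloaded pair satisfies
$$|(D\setminus D_1)\cap K_p^+|>C_1w_\pi.$$
By (A1), the sets $X_\pi$ of the overloaded pairs have total size $\lesssim|D\setminus D_1|/C_1$. Put them into $R$.

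For each cheap family, also put into $R$ its inductive repair set for $D\cap K_p^+$ and the subsets $D_j\cap K_p^+$, $j\ge2$. These subsets have pairwise different $T_j^p$-types by Lemma 13. Summing with (A1) gives the required bound on $|R|$.

**Correctness.** Suppose $D'\subseteq D$ hits $\mathcal G[Z]$. Members with labels inside $X$ are hit, since $X\subseteq Z$.

Consider a pair $\pi=(\mathcal A,\mathcal B)$. The set $D'$ hits all of $\mathcal A[Z]$ or all of $\mathcal B[Z]$. Otherwise the union of two missed members would be a missed member of $\mathcal G[Z]$. Say it hits $\mathcal A[Z]$.

If a point of $D'\setminus K_p^+$ lies in a member of $\mathcal A$, it lies in all members. Otherwise $D'\cap K_p^+$ hits $\mathcal A[Z]$, and there are two possibilities.

- If $\mathcal A$ is cheap, then $D'\cup R$ hits $\mathcal A$ by induction.
- If $\mathcal A$ is expensive, then $D'\cap K_p^+$ hits its recorded list. Hence $\pi$ is overloaded and $X_\pi\subseteq R$.

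In every case, all unions arising from $\pi$ are hit. ∎

## 6. Making the reduction exact

**Lemma 16.** For positive integers $h,\sigma$ there is $L$ with the following property. For every nonincreasing $\psi:\{0,\dots,L\}\to[0,\sigma L]$, there are $0=i_0<i_1<\dots<i_h<L$ such that
$$\psi(i_j)-\psi(i_h+1)\le i_j-i_{j-1}-1\qquad(1\le j\le h).$$

*Proof.* Put $B=2^{h+1}\sigma+2$, $L_j=B^{h-j}$ and $L=L_0$. We construct nested intervals $[i_j,i_j+L_j]$ on which $\psi$ drops by at most $2^j\sigma L_j$, starting with $[0,L]$.

The second half of interval $j-1$ consists of $B/2$ intervals of length $L_j$. Choose one with the smallest drop. Its drop is at most $2^j\sigma L_j$, and
$$i_j-i_{j-1}\ge BL_j/2\ge2^j\sigma L_j+1.$$
Since $L_h=1$, all the intervals contain $i_h+1$. ∎

For $D,T\subseteq V$, let $\operatorname{dup}(D,T)$ be $|D|$ minus the number of $T$-types in $D$.

**Proposition 17.** Fix $\varepsilon>0$. Given a hitting set $X$ of a nonempty family $\mathcal F$, one can compute a chain $X=Z_0\subseteq\dots\subseteq Z_L$ with $|Z_L|=O(n^\varepsilon|X|)$ and the following property.

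Let $D\subseteq V$, and let $n\ge u_0\ge\dots\ge u_L\ge0$ be integers with $\operatorname{dup}(D,Z_i)\le du_i$ for all $i$. Then there are $i<L$ and a set $R$ with
$$|R|<\frac{u_{i+1}+1}{2}$$
such that, whenever $D'\subseteq D$ hits $\mathcal F[Z_{i+1}]$, the set $D'\cup R$ hits $\mathcal F$.

*Proof.* Put $h=2d+\ell+1$ and $\sigma=\lceil2/\varepsilon\rceil$. Take $L$ from Lemma 16, and put $q=\lceil n^{2/(\sigma L)}\rceil$.

Now choose $\eta$ so small that the factors $c^{O(1)}$ in Lemma 15 are at most $\sqrt q$. This is possible because their exponents do not depend on $\eta$.

To obtain $Z_{i+1}$, apply Lemma 15 to $\mathcal F$ and $X$ once for every sequence $0=i_0<\dots<i_h=i$, using
$$T_j=Z_{i_j},\qquad C_j=q^{i_j-i_{j-1}}.$$
Add all the outputs to $Z_i$.

By induction, $|Z_i|\le|X|q^i$. Indeed, in each application $\lambda_j\le(j+1)|X|q^{i_j}$. For large $n$ it follows that
$$|Z_{i+1}|\le|X|q^i\bigl(1+L^h(h+1)\sqrt q\bigr)\le|X|q^{i+1}.$$
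Since $q^L=O(n^\varepsilon)$, the size bound follows.

Apply Lemma 16 to $\psi(i)=\log_q(u_i+1)$, and put $i=i_h$. For the resulting sequence,
$$\frac{u_{i_j}+1}{C_j}\le\frac{u_{i+1}+1}{q}.$$
Let $D_j$ contain one vertex of each $T_j$-type in $D$. The corresponding application of Lemma 15 gives a repair set with
$$|R|\le\sqrt q\cdot hd\,\frac{u_{i+1}+1}{q}<\frac{u_{i+1}+1}{2}.\qquad∎$$

## 7. The kernels

We first prove Theorems 1 and 2 with bounds $O(n^\varepsilon k)$, for every $\varepsilon>0$. We then reduce to $n\le(k+1)^{O(1)}$. Empty families and graphs of bounded size are trivial.

### Covering

Replace $\varphi$ by $\theta\wedge\varphi$. Tuples failing $\theta$ now define empty sets. These increase the index by at most one, so the assumption of Section 4 holds.

Apply Lemma 6 with $t=k$. If it returns a list, the instance is negative; let $Z$ consist of the entries of the labels in the list. Otherwise we obtain a hitting set $X$ of size $O(k\log n)$. Apply Proposition 17 and put $Z=Z_L$.

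In the latter case, suppose $D$ hits $\mathcal F[Z]$. Put $u_i=\operatorname{dup}(D,Z_i)$, and obtain $i$ and $R$ from the proposition. By integrality, $|R|\le u_{i+1}$.

Let $D'$ contain one vertex of each $Z_{i+1}$-type in $D$. It hits $\mathcal F[Z_{i+1}]$, so $D'\cup R$ hits $\mathcal F$. Moreover,
$$|D'\cup R|\le(|D|-u_{i+1})+u_{i+1}=|D|.$$

Thus conditions 1 and 2 of Theorem 1 are equivalent in both cases. Obtain $Y$ by adding to $Z$ one vertex of each $Z$-type. Then condition 3 is equivalent too, and $|Y|\lesssim|Z|+1$ by Lemma 12.

### Disjoint packing

Take $\varphi(\bar x,y)=\bigvee_i y=x_i$. Compute a maximal packing. If it has at least $k$ members, output the vertices of $k$ of them. Otherwise its vertices form a hitting set $X$ of size at most $dk$. Apply Proposition 17 and output $Z_L$.

For a packing $M$ of size $k$, let $u_i$ count its members not contained in $Z_i$. Choose $M$ minimizing $\sum_i u_i$, and put $D=\bigcup M$. The vertices of $Z_i$ have pairwise different $Z_i$-types. Hence
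$$\operatorname{dup}(D,Z_i)\le|D\setminus Z_i|\le du_i.$$
Obtain $i$ and $R$ from the proposition.

Consider $B\in M$ with $B\not\subseteq Z_{i+1}$. The set $D\setminus B$ hits $\mathcal F[Z_{i+1}]$, since a missed member could replace $B$ and decrease $\sum_j u_j$. Therefore $(D\setminus B)\cup R$ hits $B$, so $R$ meets $B$.

The members of $M$ are disjoint. Consequently
$$u_{i+1}\le|R|<(u_{i+1}+1)/2.$$
So $u_{i+1}=0$, and $M$ lies inside $Z_L$.

### Independent set

Let $\mathcal F$ be the family of closed neighbourhoods, of index at most $\ell$.

We use one more known fact. A graph with clique number at most $\ell$ and radius-2 merge-width $w$ has chromatic number at most $(\ell+1)!\,w^{2\ell-2}$ [5]. In a monadically dependent class, $w=n^{o(1)}$ [14]. So for large $n$, every induced subgraph of $G$ with clique number at most $\ell$ is colourable with at most $c$ colours.

Apply Lemma 6, with $t=\lceil2kc\rceil$, to the sets $N[u]\triangle N[v]$ for distinct nonadjacent $u,v$.

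Suppose it returns a list $\Delta_i=N[u_i]\triangle N[v_i]$ of length $m$. Join distinct positions $i,j$ if $u_i\in\Delta_j$ or $u_j\in\Delta_i$. Since $u_i\in\Delta_i$, this graph has average degree less than $2m/t-2$. By Turán's bound it has an independent set $I$ of size at least $kc$.

The vertices $u_i$, $i\in I$, are distinct. If two of them, $u_i$ and $u_j$, are adjacent, then $v_i\in N[u_j]$. Also $v_i\notin N[u_i]$. A clique among these vertices therefore gives a semi-ladder, and has size at most $\ell$. The colouring bound now shows that $G$ has an independent set of size $k$, and we answer yes.

Otherwise we obtain a set $T$ with $|T|\lesssim k$ such that distinct nonadjacent vertices have different $T$-types. Let $X$ be a maximal independent set; we may assume $|X|<k$. Apply Lemma 15 with $h=\ell+3$, all $T_j=T$ and all $C_j=1$. This gives $|Z|\lesssim k$.

For an independent set $M$, take $D=D_j=M$, so that $R=\emptyset$. If $v\in M\setminus Z$, then $M\setminus\{v\}$ misses $N[v]$. It must therefore miss $N[z]$ for some $z\in Z$. Replace $v$ by $z$ and repeat. Hence $G[Z]$ has the same independence number as $G$.

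### Encoding

For covering, apply Lemma 11 to $\theta$ on $Z^d$ and to $\varphi$ on $Z^d\times Y$. For the packing problems, apply it to $\theta$ on $Z^d$ or to the edges of $G[Z]$. The expressions have $\lesssim|Y|$ or $\lesssim|Z|$ leaves, each using $O(\log n)$ bits. Taking $\eta$ small and rescaling $\varepsilon$ gives all the bounds $O(n^\varepsilon k)$.

### Removing the dependence on $n$

Apply Lemma 5, with parameter $dk$ for disjoint packing and $k$ otherwise. Let $W_0$ contain the entries of the retained labels.

For covering, $\mathcal F[W_0]$ has the same hitting sets of size at most $k$ as $\mathcal F$. For both packing problems, solution members can be moved into $W_0$ one at a time. Indeed, the vertices of the rest of the solution miss some member of $\mathcal F$, and hence miss a retained member.

Obtain $W_1$ by adding one vertex of each $W_0$-type. Its size is polynomial in $k$ by Sauer–Shelah. Intersecting the members of $\mathcal F[W_0]$ with $W_1$ preserves the hitting number of every subfamily and does not increase the index.

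It remains to define this restricted family in a small graph. Put $\theta$ and $\varphi$ in prenex form with $a$ quantifiers. For $j=1,\dots,a$, obtain $W_{j+1}$ from $W_j$ as follows. For each formula and each assignment in $W_j$ to its free variables and first $j-1$ quantified variables, add a witness for the $j$-th quantifier if it is existential, or a counterexample if it is universal, whenever one exists in $G$.

Restrict the $j$-th quantifier to $W_{j+1}$. Induction from the innermost quantifier shows that this preserves truth for tuples from $W_1$. The restricted family is therefore definable in $G[W_{a+1}]$, coloured by the sets $W_j$.

These coloured graphs form a monadically dependent class. They have $(k+1)^{O(1)}$ vertices, with an exponent independent of $\varepsilon$. Apply the preceding results to them, and intersect $Z$ with $W_0$ and $Y$ with $W_1$. Rescaling $\varepsilon$ proves Theorems 1 and 2. ∎

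### Proof of Corollary 3

For (a), let $\theta$ describe the copies, repeating entries for smaller patterns. Let $S_{\bar b}$ be the set of entries of $\bar b$. The kernel is $G[Z]$.

For (b), a semi-ladder-free monadically dependent class is monadically stable. Moreover, after adding loops, no existential positive formula defines arbitrarily large co-matchings in it [25]. By Ramsey's theorem, a long semi-ladder contains a large half-graph or a large co-matching. Thus radius-$r$ balls have bounded index.

Unions of $d$ balls also have bounded index. To see this, colour each pair $j<i$ in a semi-ladder by a ball of $S_j$ containing $y_i$, and apply Ramsey's theorem again. Theorem 1 now applies to the covering problems, and Theorem 2(b) applies to $G^r$.

For (c), treat the annotated set $A$ as a colour and apply Theorem 1. The path-closure lemma [11, 17] extends $Y$ to a set $Y'$ of size $O(|Y|^{1+\varepsilon})$ such that $G[Y']$ preserves all distances at most $\max(p,r)$ between vertices of $Y$. Output $(G[Y'],A\cap Z,k)$. It is equivalent to the input by conditions 2 and 3. ∎

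## 8. Proof of Theorem 4

**(a)** Such a class efficiently interprets all graphs [15, Theorem 1.8]. That is, from any graph $H$ one can compute in polynomial time a member of the class in which fixed formulas define $H$. Let $\theta$ define its edges, and let $\varphi$ be $y=x_1\vee y=x_2$. A compression to $O(k^{2-\varepsilon})$ bits would give one for Vertex Cover, contrary to [10].

**(b)** The Cook–Levin tableau gives a fixed finite tile set, with horizontal and vertical compatibility relations, for which the following problem is NP-hard: tile an $N\times N$ grid, given a list of allowed tiles for each cell.

Take any number of instances with the same $N$. For a cell $a$, let $P_a$ consist of the points $(a,i,\sigma)$ such that instance $i$ allows tile $\sigma$ at $a$. Our family contains all sets $P_a$. For every point $x=(a,i,\sigma)$ and neighbouring cell $a'$, it also contains
$$(P_a\setminus\{x\})\ \cup\ \{(a',i,\sigma')\in P_{a'}:\sigma'\text{ is compatible with }\sigma\}.$$
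A hitting set of size $k=N^2$ chooses one point in each cell. The additional sets say exactly that neighbouring choices come from the same instance and are compatible. So such a hitting set exists if and only if some instance is positive.

To define this family in a graph, give each cell a hub adjacent to its points. For each $(x,a')$, add a vertex adjacent to $x$ and to its compatible points in $P_{a'}$. Use colours for the kind of vertex and the chessboard parity of its cell. Fixed formulas with $d=1$ then define the family.

Deleting the hubs leaves bounded degree, and every radius-$r$ ball contains $O(r^2)$ hubs. Ordering the hubs first therefore bounds all weak colouring numbers, so the class has bounded expansion [31]. The construction is an OR-cross-composition, which excludes polynomial compression [4].

**(c)** The following problem is NP-hard on graphs of bounded degree: given an independent set of size $a$, decide whether there is one of size $a+1$. To see this, take a 3-CNF formula, add a new variable $z$ to every clause, and add the clause $\neg z$. Bound the number of occurrences using cycles of implications. All clauses but one can be satisfied explicitly. Now use the standard reduction with one clique per clause.

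Take $q^2$ instances with the same $a$, arranged in $q$ groups of $q$. Give their disjoint union colour 1. For each group, add a vertex of colour 2 adjacent to the whole group. Add $qa+1$ isolated vertices of colour 3 and $q-1$ isolated vertices of colour 4. Each component has bounded degree after deleting one vertex, so these graphs have bounded expansion.

Let $\theta$ accept pairs coloured $(1,3)$ or $(2,4)$, and put $k=q(a+1)$. A solution must use every vertex of colours 3 and 4. It therefore uses $q-1$ vertices of colour 2, together with $qa+1$ independent vertices from the remaining group. This is possible exactly when some input instance is positive.

We have composed $t=q^2$ instances into one with parameter $(a+1)\sqrt t$. Such a weak cross-composition excludes compression to $O(k^{2-\varepsilon})$ bits [4, 9]. ∎

## References

1. J. Ahn, J. Kim, O. Kwon. Unified almost linear kernels for generalized covering and packing problems on nowhere dense classes. *JCSS* 159, 2026; arXiv:2207.06660.
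2. J. Baldwin, S. Shelah. Second-order quantifiers and the complexity of theories. *Notre Dame J. Formal Logic*, 1985.
3. H. Bodlaender et al. (Meta) Kernelization. *JACM*, 2016.
4. H. Bodlaender, B. Jansen, S. Kratsch. Kernelization lower bounds by cross-composition. *SIAM J. Discrete Math.*, 2014.
5. M. Bonamy, C. Geniet. χ-boundedness and neighbourhood complexity of bounded merge-width graphs. arXiv:2504.08266.
6. É. Bonnet et al. Separability properties of monadically dependent graph classes. ICALP 2025; arXiv:2505.11144.
7. É. Bonnet, E. J. Kim, A. Reinald, S. Thomassé, R. Watrigant. Twin-width and polynomial kernels. *Algorithmica*, 2022.
8. H. Brönnimann, M. Goodrich. Almost optimal set covers in finite VC-dimension. *Discrete Comput. Geom.*, 1995.
9. H. Dell, D. Marx. Kernelization of packing problems. SODA 2012.
10. H. Dell, D. van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. *JACM*, 2014.
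11. P. Drange et al. Kernelization and sparseness: the case of Dominating Set. STACS 2016.
12. J. Dreier, N. Mählmann, R. McCarty, M. Pilipczuk, S. Toruńczyk. Neighborhood complexity and radius-1 merge-width in monadically dependent graph classes. arXiv:2607.10941.
13. J. Dreier, N. Mählmann, A. Mouawad, S. Siebertz, A. Vigny. Combinatorial and algorithmic aspects of monadic stability. ISAAC 2022.
14. J. Dreier, N. Mählmann, M. Pilipczuk, S. Toruńczyk. Monadically dependent graph classes have almost bounded merge-width. arXiv:2611.06804.
15. J. Dreier, N. Mählmann, S. Toruńczyk. Flip-breakability: a combinatorial dichotomy for monadically dependent graph classes. STOC 2024; arXiv:2403.15201.
16. J. Dreier, N. Mählmann, S. Toruńczyk. First-order model checking on monadically dependent graph classes. arXiv:2611.08143.
17. K. Eickmeyer et al. Neighborhood complexity and kernelization for nowhere dense classes of graphs. ICALP 2017.
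18. C. Einarson, F. Reidl. A general kernelization technique for domination and independence problems in sparse classes. arXiv:2002.09028.
19. G. Fabiański, M. Pilipczuk, S. Siebertz, S. Toruńczyk. Progressive algorithms for domination and independence. STACS 2019.
20. F. Fomin, D. Lokshtanov, S. Saurabh, D. Thilikos. Bidimensionality and kernels. *SIAM J. Comput.*, 2020.
21. J. Gajarský et al. Kernelization using structural parameters on sparse graph classes. *JCSS*, 2017.
22. S. Guillemot. Parameterized covering in semi-ladder-free hypergraphs. Preprint, 2023.
23. D. Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik–Chervonenkis dimension. *JCTA*, 1995.
24. E. J. Kim et al. Linear kernels and single-exponential algorithms via protrusion decompositions. *ACM Trans. Algorithms*, 2016.
25. N. Mählmann, S. Siebertz. Existential positive transductions of sparse graphs. arXiv:2601.15890.
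26. D. Olteanu, J. Závodný. Factorised representations of query results: size bounds and readability. ICDT 2012.
27. M. Pilipczuk, S. Siebertz. Kernelization and approximation of distance-$r$ independent sets on nowhere dense graphs. *European J. Combin.*, 2021.
28. M. Pilipczuk, S. Siebertz, S. Toruńczyk. On the number of types in sparse graphs. LICS 2018.
29. Z. Sheng, M. Xiao. A near-linear element-kernel for $d$-Hitting Set. arXiv:2609.06512.
30. E. Welzl. Partition trees for triangle counting and other range searching problems. SoCG 1988.
31. X. Zhu. Colouring graphs with bounded generalized colouring number. *Discrete Math.*, 2009.
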